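\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\enpar}[1]{\left(#1\right)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Et}{\mathcal{E}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zz}{\bm{z}}

\title[Uniqueness of unconditional basis in $H_p(\DD,\ell_2)$]{A short proof of the uniqueness of unconditional basis in $H_p(\DD,\ell_2)$ for $0<p<1$}
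\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albiac and Ansorena proved that the Hilbert-valued Hardy space $H_p(\DD,\ell_2)$, $0<p<1$, has a unique normalized unconditional basis up to equivalence and permutation. We give an elementary proof of their theorem. Beyond textbook facts, it uses only Wojtaszczyk's isomorphism between the scalar analytic and dyadic Hardy spaces. The estimates come from Khintchine's inequality and a geometric series, and the permutation comes from the fact that an infinite set absorbs a countable one.
\end{abstract}

\maketitle

\section{Introduction}\noindent
For $0<p<1$, the Hardy space $H_p(\DD,\ell_2)$ consists of the analytic functions $G$ from the unit disc $\DD$ into the complex space $\ell_2$ for which
\[
\norm{G}=\sup_{0<r<1}\enpar{\frac{1}{2\pi}\int_{-\pi}^{\pi}\norm{G(re^{i\theta})}_2^p\,d\theta}^{1/p}
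\]
is finite. Its scalar counterpart $H_p(\DD)$ has an unconditional basis, since Wojtaszczyk \cite{Woj1984} showed that it is isomorphic to the Hardy space of dyadic martingales. The purpose of this note is to give a short proof of the main result of \cite{AA2024}.

\begin{theorem}[Albiac and Ansorena]\label{thm:main}
Let $0<p<1$. The space $H_p(\DD,\ell_2)$ has a normalized unconditional basis, and any two such bases are equivalent up to a permutation.
\end{theorem}

Uniqueness up to a permutation was studied systematically by Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT1985}, who established it for $\ell_1(\ell_2)$ and $c_0(\ell_2)$, among other Banach spaces. In the non-locally convex setting, Kalton, Ler\'anoz and Wojtaszczyk \cite{KLW1990} introduced strongly absolute bases and applied them to Hardy spaces, and Wojtaszczyk \cite{Woj1997} went on to prove uniqueness for scalar $H_p$. The predecessors of Theorem~\ref{thm:main} with a Hilbertian component are the results on $\ell_p(\ell_2)$ in \cite{AL2002} and on $H_p\oplus\ell_2$ in \cite{AAW2022}.

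The proof in \cite{AA2024}, which is the only earlier one we know of, has three stages. First, $H_p(\DD,\ell_2)$ is identified with a sequence space by way of vector-valued distributions on the torus. Next, Kalton's theory of $L$-convex lattices \cite{Kalton1984} and a count of dimensions show that complemented unconditional basic sequences embed into finite powers of suitable subbases. Finally, the powers are removed with the cancellation theorem of \cite{AA2022}, and the Schr\"oder--Bernstein principle for bases \cite{Wojtowicz1988} provides the permutation. Passing through powers of bases is the customary route to such theorems; see \cite[Section 2]{AA2026}.

Our proof needs none of these tools. The sequence space in question is a sum of copies of $\ell_2$, and we attach each vector of a given basis to one summand. The new point is that there is no need to estimate how many vectors go to each summand. It is enough to know that a finite-dimensional summand receives finitely many of them, and this follows from weak convergence. Used twice, this observation shows that the given basis and the canonical one absorb each other. Moreover, the estimates all take place in Hilbert-valued $L_p$-spaces, where Khintchine's inequality can replace lattice theory.

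Several ideas are borrowed. Choosing a summand by means of a large coefficient goes back to \cite{KLW1990}. Part~\ref{it:equiv} of Proposition~\ref{prop:label} is a special case of the first step in the proof of \cite[Theorem 6.2]{AA2024}, and we follow its plan, with a direct computation in place of \cite[Theorem 4.2]{AA2024}. Exchanging the roles of the two bases, and using random signs to vectorize the scalar isomorphism, also occur in \cite{AA2024}. The averaging arguments are those of Marcinkiewicz and Zygmund \cite{MZ1939} and of Maurey (see \cite[Section 1.d]{LT1979}), and the absorption is a form of Pe{\l}czy\'nski's decomposition method \cite{Pel1960}. No result of \cite{AA2024} is used.

Section~\ref{sect:estimates} introduces a family of sequence spaces and proves two estimates. In Section~\ref{sect:hardy} we identify $H_p(\DD,\ell_2)$ with a member of the family, in Section~\ref{sect:bases} we describe the unconditional bases of all its members, and in Section~\ref{sect:unique} we prove Theorem~\ref{thm:main}.

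Throughout, $0<p<1$ is fixed, scalars are complex, and $\NN_0=\NN\cup\{0\}$. Two bases with the same index set are \emph{equivalent} if an isomorphism maps one onto the other term by term. We write $\XB\sim\YB$ if they become equivalent after a bijection of the index sets. A basis is \emph{semi-normalized} if the quasi-norms of its vectors are bounded above and away from zero. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ may depend on $p$ and on the basis or isomorphism at hand, but on nothing else.

\section{Square function estimates}\label{sect:estimates}\noindent
Let $J_0=[0,1)$, and let $(J_j)_{j=1}^\infty$ list the dyadic intervals in $[0,1)$, including $[0,1)$ itself. The functions
\[
w_j=\abs{J_j}^{-1/p}\chi_{J_j},\quad j\in\NN_0,
\]
are the moduli of the Haar functions, normalized in $L_p=L_p([0,1))$.

A \emph{labelling} of a countable set $\Nt$ is a map $\sigma\colon\Nt\to\NN_0$, and its \emph{fibres} are the sets $\sigma^{-1}(j)$. For $f\in\CC^{\Nt}$ put
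\[
S_\sigma f=\enpar{\sum_{n\in\Nt}\abs{f(n)}^2w_{\sigma(n)}^2}^{1/2},
\qquad \norm{f}_\sigma=\norm{S_\sigma f}_{L_p}.
\]
The space $\XX_\sigma=\{f\colon\norm{f}_\sigma<\infty\}$ is a $p$-Banach space. By dominated convergence, its unit vectors form a normalized unconditional basis, which we call $\Et_\sigma$. Let $P_j$ be the coordinate projection of $\XX_\sigma$ onto the fibre $\sigma^{-1}(j)$. Then $\norm{P_jf}_\sigma$ is the $\ell_2$-norm of $P_jf$, and
\begin{equation}\label{eq:fibre}
S_\sigma(P_jf)=\norm{P_jf}_\sigma\, w_j\le S_\sigma f .
\end{equation}

Our first estimate says that the components $P_jf$ decay quickly.

\begin{lemma}\label{lem:decay}
If $f\in\XX_\sigma$ and $F\subseteq\NN_0$ has $k$ elements, $k\in\NN$, then
\[
\min_{j\in F}\norm{P_jf}_\sigma\le (2/k)^{1/p}\norm{f}_\sigma .
\]
\end{lemma}

\begin{proof}
At any point of $[0,1)$, the nonzero values of the functions $w_j^p$ are $1,1,2,4,8,\dots$, and each is at least the sum of the preceding ones. Thus, if $\mu$ denotes the minimum in the statement, \eqref{eq:fibre} gives
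\[
\mu^p\sum_{j\in F}w_j^p\le 2\mu^p\max_{j\in F}w_j^p\le 2(S_\sigma f)^p.
\]
Integrating, we get $k\mu^p\le 2\norm{f}_\sigma^p$.
\end{proof}

The second estimate is Khintchine's inequality in a Hilbert space, whose classical proof we recall. The symbol $\EE$ denotes the average over all choices of signs $\varepsilon_i=\pm1$.

\begin{lemma}\label{lem:khintchine}
For every finite family $(v_i)$ in a Hilbert space,
\[
\frac13\Big(\sum_i\norm{v_i}^2\Big)^{p/2}\le
\EE\Big\lVert\sum_i\varepsilon_iv_i\Big\rVert^p\le
\Big(\sum_i\norm{v_i}^2\Big)^{p/2}.
\]
\end{lemma}

\begin{proof}
Assume that $\sum_i\norm{v_i}^2=1$, and let $\xi=\norm{\sum_i\varepsilon_iv_i}$. Expanding the square gives $\EE\xi^2=1$ and $\EE\xi^4=1+4\sum_{i<k}(\operatorname{Re}\langle v_i,v_k\rangle)^2\le3$. By H\"older's inequality, $\EE\xi^p\le1$ and
$1=\EE\xi^2\le(\EE\xi^p)^{2/(4-p)}\,3^{(2-p)/(4-p)}$. Hence $\EE\xi^p\ge 3^{p/2-1}\ge1/3$.
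\end{proof}

The number $S_\sigma f(t)$ is the $\ell_2$-norm of $(f(n)w_{\sigma(n)}(t))_{n\in\Nt}$, a vector that depends linearly on $f$. Applying Lemma~\ref{lem:khintchine} at almost every $t$ and integrating, we obtain
\begin{equation}\label{eq:average}
\EE\Big\lVert\sum_i\varepsilon_if_i\Big\rVert_\sigma^p\approx
\int_0^1\Big(\sum_i(S_\sigma f_i)^2\Big)^{p/2}
\end{equation}
for every finite family $(f_i)$ in $\XX_\sigma$.

\section{Hardy spaces as sequence spaces}\label{sect:hardy}\noindent
Let $\iota$ be the identity map of $\NN_0$. Then $\XX_\iota$ is the dyadic Hardy space, with its square function quasi-norm, written in Haar coordinates. The one substantial result that we quote is the following scalar theorem.

\begin{theorem}[Wojtaszczyk \cite{Woj1984}]\label{thm:woj}
There is an isomorphism $U$ from $H_p(\DD)$ onto $\XX_\iota$.
\end{theorem}

We also use two basic properties of a function $g\in H_p(\DD)$ (see \cite{Duren1970}): the mean of $\abs{g}^p$ over the circle of radius $r$ is non-decreasing in $r$, and $\abs{g(z)}^p\le 2(1-\abs{z})^{-1}\norm{g}^p$ for $z\in\DD$.

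Define the labelling $\lambda$ of $\NN_0\times\NN$ by $\lambda(j,n)=j$.

\begin{proposition}\label{prop:model}
$H_p(\DD,\ell_2)$ is isomorphic to $\XX_\lambda$.
\end{proposition}

\begin{proof}
Given a sequence $G=(g_n)_{n=1}^\infty$ in $H_p(\DD)$, define $VG(j,n)=(Ug_n)(j)$ and
\[
B=\sup_{N}\EE\Big\lVert\sum_{n=1}^N\varepsilon_ng_n\Big\rVert_{H_p(\DD)}^p\in[0,\infty].
\]
Since integral means are non-decreasing, the supremum over $r$ in the quasi-norm commutes with $\EE$. Hence Lemma~\ref{lem:khintchine} for scalars and monotone convergence give
\[
B\approx\sup_{0<r<1}\frac1{2\pi}\int_{-\pi}^\pi\Big(\sum_{n=1}^\infty\abs{g_n(re^{i\theta})}^2\Big)^{p/2}d\theta .
\]
On the other hand, by Theorem~\ref{thm:woj} and \eqref{eq:average},
\[
B\approx\sup_N\EE\Big\lVert\sum_{n=1}^N\varepsilon_nUg_n\Big\rVert_\iota^p
\approx\int_0^1\Big(\sum_{n=1}^\infty(S_\iota Ug_n)^2\Big)^{p/2}=\norm{VG}_\lambda^p .
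\]
So $V$ is an isomorphic embedding of $H_p(\DD,\ell_2)$ into $\XX_\lambda$.

To see that it is onto, take $f\in\XX_\lambda$ and put $g_n=U^{-1}(f(\cdot,n))$. Then $VG=f$, and so $B<\infty$. Lemma~\ref{lem:khintchine} and the pointwise bound above yield
\[
\Big(\sum_{n=1}^\infty\abs{g_n(z)}^2\Big)^{p/2}\le\frac{6B}{1-\abs{z}},\quad z\in\DD.
\]
Thus $G$ is a locally bounded $\ell_2$-valued function with analytic coordinates. It is therefore analytic, and it lies in $H_p(\DD,\ell_2)$ because $B<\infty$.
\end{proof}

\section{Unconditional bases of the spaces $\XX_\sigma$}\label{sect:bases}\noindent
Let $(\yy_m)_{m\in\Mt}$ be an unconditional basis of a quasi-Banach space, with coordinate functionals $(\yy_m^*)_{m\in\Mt}$. As in Banach spaces, there is a constant $K$ such that
\begin{equation}\label{eq:unc}
\Big\lVert\sum_{m\in A}\varepsilon_m\,\yy_m^*(f)\,\yy_m\Big\rVert\le K\norm{f}
\end{equation}
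for all vectors $f$, all finite sets $A\subseteq\Mt$ and all signs $\varepsilon_m$ (see \cite{AABW2021}). In particular, $\sup_m\norm{\yy_m^*}<\infty$ if the basis is semi-normalized.

\begin{proposition}\label{prop:label}
Let $\sigma$ be a labelling, and let $\YB=(\yy_m)_{m\in\Mt}$ be a semi-normalized unconditional basis of $\XX_\sigma$. There is a labelling $\tau$ of $\Mt$ such that
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item\label{it:equiv} $\YB$ is equivalent to $\Et_\tau$, and
\item\label{it:infinite} $\sigma^{-1}(j)$ is infinite whenever $\tau^{-1}(j)$ is infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S=S_\sigma$ and $\norm{\cdot}=\norm{\cdot}_\sigma$, and put $b=\sup_m\norm{\yy_m}$ and $c=\sup_m\norm{\yy_m^*}$. Since $p<1$, there is $R\in\NN$ with
\[
bc\sum_{k>R}(2/k)^{1/p}\le\frac12.
\]
For each $m$, the numbers $\yy_m^*(P_j\yy_m)$, $j\in\NN_0$, add up to $1$. By Lemma~\ref{lem:decay}, the $k$th largest of their moduli is at most $bc(2/k)^{1/p}$, so the $R$ largest moduli add up to at least $1/2$. Hence we can choose $\tau(m)\in\NN_0$ so that $\zz_m:=P_{\tau(m)}\yy_m$ satisfies
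\begin{equation}\label{eq:large}
\abs{\yy_m^*(\zz_m)}\ge\delta:=\frac1{2R},
\quad\text{and therefore}\quad \frac{\delta}{c}\le\norm{\zz_m}\le b.
\end{equation}

To prove \ref{it:equiv}, let $a=(a_m)_{m\in\Mt}$ be supported on a finite set $A$, and put
\[
Y=\int_0^1\Big(\sum_{m\in A}\abs{a_m}^2(S\yy_m)^2\Big)^{p/2},\qquad
Z=\int_0^1\Big(\sum_{m\in A}\abs{a_m}^2(S\zz_m)^2\Big)^{p/2}.
\]
By \eqref{eq:unc} and \eqref{eq:average},
\begin{equation}\label{eq:square}
\Big\lVert\sum_{m\in A}a_m\yy_m\Big\rVert^p\approx Y.
\end{equation}
By \eqref{eq:fibre}, $S\zz_m=\norm{\zz_m}w_{\tau(m)}\le S\yy_m$. So $Z\le Y$ and, by \eqref{eq:large}, $Z\approx\norm{a}_\tau^p$. It remains to show that $Z\gtrsim Y$. Set $f_\varepsilon=\sum_{m\in A}\varepsilon_ma_m\zz_m$. Using \eqref{eq:average}, then \eqref{eq:unc}, and then \eqref{eq:square} with the coefficients $\yy_k^*(f_\varepsilon)$, we get
\[
Z\approx\EE\norm{f_\varepsilon}^p
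\gtrsim\EE\Big\lVert\sum_{k\in A}\yy_k^*(f_\varepsilon)\,\yy_k\Big\rVert^p
\approx\int_0^1\EE\Big(\sum_{k\in A}\abs{\yy_k^*(f_\varepsilon)}^2(S\yy_k)^2\Big)^{p/2}.
\]
At almost every $t$, the last integrand is $\EE\norm{\sum_{m\in A}\varepsilon_mv_m}^p$, where
\[
v_m=\big(a_m\,\yy_k^*(\zz_m)\,S\yy_k(t)\big)_{k\in A}\in\ell_2(A).
\]
The coordinate $k=m$ alone shows that $\norm{v_m}\ge\delta\abs{a_m}S\yy_m(t)$. Lemma~\ref{lem:khintchine} now gives $Z\gtrsim Y$.

To prove \ref{it:infinite}, suppose that $\tau^{-1}(j)$ is infinite. By \ref{it:equiv}, the vectors $\yy_m$ with $\tau(m)=j$ form a sequence equivalent to the unit vector basis of $\ell_2$. Hence every bounded linear functional tends to zero along this sequence. If $\sigma^{-1}(j)$ were finite, $\zz_m=P_j\yy_m$ would tend to zero in $\XX_\sigma$ along it, contrary to \eqref{eq:large}.
\end{proof}

\section{Uniqueness of unconditional basis in $H_p(\DD,\ell_2)$}\label{sect:unique}\noindent
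Given labellings $\sigma$ and $\tau$, let $\sigma\sqcup\tau$ be the labelling they induce on the disjoint union of their domains. Since
\[
\max\{\norm{f}_\sigma^p,\norm{g}_\tau^p\}\le\norm{(f,g)}_{\sigma\sqcup\tau}^p\le\norm{f}_\sigma^p+\norm{g}_\tau^p,
\]
the basis $\Et_{\sigma\sqcup\tau}$ is equivalent to the natural basis $\Et_\sigma\oplus\Et_\tau$ of $\XX_\sigma\oplus\XX_\tau$. Also, $\Et_\sigma\sim\Et_\tau$ whenever $\sigma^{-1}(j)$ and $\tau^{-1}(j)$ have the same cardinality for every $j$. Together, these remarks give the absorption rule
\begin{equation}\label{eq:absorb}
\Et_\sigma\oplus\Et_\tau\sim\Et_\sigma
\quad\text{if $\sigma^{-1}(j)$ is infinite for every value $j$ of $\tau$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:model}, it suffices to show that $\YB\sim\Et_\lambda$ for every semi-normalized unconditional basis $\YB$ of $\XX_\lambda$.

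By Proposition~\ref{prop:label}, $\YB$ is equivalent to $\Et_\tau$ for some labelling $\tau$. The resulting isomorphism from $\XX_\lambda$ onto $\XX_\tau$ maps $\Et_\lambda$ to a semi-normalized unconditional basis of $\XX_\tau$. Applying Proposition~\ref{prop:label} to that basis, we obtain a labelling $\rho$ of $\NN_0\times\NN$ such that $\Et_\lambda$ is equivalent to $\Et_\rho$, and $\tau^{-1}(i)$ is infinite whenever $\rho^{-1}(i)$ is.

Fix $j\in\NN_0$. Suppose that $\rho$ takes distinct values at $k$ points of the row $\{j\}\times\NN$, and let $f$ be the indicator function of those points. By Lemma~\ref{lem:decay},
\[
(k/2)^{1/p}\le\norm{f}_\rho\approx\norm{f}_\lambda=k^{1/2}.
\]
This bounds $k$. So $\rho$ takes finitely many values on the row, and hence is constant on an infinite subset $A_j$ of it.

Let $A=\bigcup_{j\in\NN_0}A_j$. Every value of $\rho|_A$ has an infinite fibre under $\rho$, and therefore under $\tau$. In turn, all the fibres of $\lambda|_A$ are infinite, as are those of $\lambda$. Since $\Et_{\rho|_A}$ is equivalent to $\Et_{\lambda|_A}$, two applications of \eqref{eq:absorb} give
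\[
\YB\sim\Et_\tau\sim\Et_\tau\oplus\Et_{\rho|_A}\sim\Et_\tau\oplus\Et_{\lambda|_A}\sim\Et_{\lambda|_A}\sim\Et_\lambda.\qedhere
\]
\end{proof}

The hypothesis $p<1$ is essential at one point only, the convergence of $\sum_k k^{-1/p}$ in the proof of Proposition~\ref{prop:label}. For $p=1$ the theorem is false; see \cite[Section 6]{AA2024}. That paper also contains results on Banach-valued Hardy spaces and on more general Hilbert-valued lattices, which Theorem~\ref{thm:main} does not require and which we have not revisited.

\end{document}
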